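\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}

\begin{document}

\title{On coverage and size of DDM-credible balls:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\abstractname}{\vspace{-\baselineskip}}
\begin{abstract}
For the mildly ill-posed Gaussian sequence model, Belitser proved that an
inflated credible ball of a certain empirical Bayes posterior has oracle size
on all of $\ell_2$ and prescribed coverage under the \emph{excessive bias
restriction} (EBR). We give a short, self-contained proof of this theorem, for
the same ball, rate and parameter sets. The main step is a deterministic oracle
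inequality in which the noise enters through a single number, finite by the law
of large numbers. The other step, a small ball bound, uses only the Laplace
transform of a squared normal variable. The proof works whenever the penalty
constant of the posterior lies in $(1,2)$. This includes all values allowed in
the original theorem and is the exact range, except possibly for the
endpoint~$2$.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{MSC2020 subject classification:}
primary 62G15; secondary 62C12, 62G05.}}

\section{Introduction}

Let $X\sim\PP_{\theta_0}$ be a noisy observation of an unknown sequence
$\theta_0\in\ell_2$, at a known noise level $\varepsilon>0$. A
\emph{data dependent measure} (DDM) is a probability measure $\PP(\cdot|X)$ on
$\ell_2$ that depends measurably on $X$, for instance an empirical Bayes
posterior. We would like to use a credible ball $B(\hat\theta,\hat r)$ of such
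a measure as a confidence set. In the framework of Belitser \cite{B}, this means
finding, for given $\alpha_1,\alpha_2\in(0,1)$, constants $C,c$ free of
$\varepsilon$ such that
\begin{equation}
\label{goal}
\sup_{\theta_0\in\Theta_{cov}}
\PP_{\theta_0}\big(\theta_0\notin B(\hat\theta,C\hat r)\big)\le\alpha_1,
\qquad
\sup_{\theta_0\in\ell_2}
\PP_{\theta_0}\big(\hat r\ge c\,r(\theta_0)\big)\le\alpha_2 .
\end{equation}
The \emph{local radial rate} $r(\theta_0)$ should be small and the set
$\Theta_{cov}$ large.

A fully adaptive rate is incompatible with $\Theta_{cov}=\ell_2$; see
\cite{Li,CL,RV}. Coverage has therefore been studied for \emph{self-similar}
parameters \cite{PT} and for the larger class of \emph{polished tail}
parameters \cite{SVZ}. The main result of \cite{B}, Theorem~4 there,
establishes (\ref{goal}) in the mildly ill-posed sequence model, with the oracle
rate of projection estimators and with the still larger class given by the
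\emph{excessive bias restriction} (EBR). It builds on the local approach to
posterior contraction of \cite{BB}. Later work treats projection structures
\cite{BN}, sieve priors \cite{RS} and neural networks \cite{O}. These papers
use other balls or other priors, and we know of no proof of the theorem besides
the original one.

That proof has two parts. To bound the contraction rate from above, the
possible truncation levels are divided into five sets. These are handled with
two exponential moment bounds, a comparison index that moves with the level, and
five growth conditions on the noise variances. To bound it from below, an
estimate for the posterior of the level is combined with Anderson's inequality,
the volume of Euclidean balls and Stirling's formula, in two separate cases.

In this paper the first part is replaced by one deterministic inequality,
(\ref{key}) below, valid for all levels at once. It says that the posterior
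weight of a level decays exponentially in its standardized loss, while the
actual loss grows only polynomially in the same quantity. The argument is short
because we compare each level with the \emph{largest level whose variance does
not exceed the oracle risk}, instead of with the oracle. For the second part we
use a small ball bound that depends only on the total variance, so that neither
volumes nor cases are needed.

Several ingredients are borrowed. Passing from the standardized (``weak'') loss
to the $\ell_2$-loss is a known technique for the discrepancy principle; see
Blanchard, Hoffmann and Rei\ss\ \cite{BHR}. Jahn \cite{J} combines it, as we do,
with the law of large numbers for the squared noise. Controlling the noise by
the supremum of a penalized partial sum is the idea behind the risk hull method
of Cavalier and Golubev \cite{CG}, and bounding small ball probabilities by a
Laplace transform is standard. Two short arguments are adapted from \cite{B};
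they are marked below and proved in full.

Section~\ref{sec_ball} defines the credible ball of a general DDM. In
Section~\ref{sec_model} we describe the model, state the upper and lower bounds,
and deduce the main result from them. The two bounds are proved in
Section~\ref{sec_proofs}.

\section{The default credible ball of a general DDM}
\label{sec_ball}

Let $\|\cdot\|$ be the $\ell_2$-norm and
$B(\theta',s)=\{\theta\in\ell_2:\|\theta-\theta'\|\le s\}$. We recall the
construction of \cite{B}. Given a DDM $\PP(\cdot|X)$, let $\hat r^*$ be the
infimum of the radii of all balls of mass at least $2/3$. The \emph{default
center} is any measurable $\check\theta=\check\theta(X)$ for which
$B(\check\theta,\frac32\hat r^*)$ has mass at least $2/3$. For a fixed
$\kappa\in(0,1)$, put
\begin{equation}
\label{radius}
\hat r_\kappa=\inf\big\{s:\ \PP\big(B(\check\theta,s)\big|X\big)\ge1-\kappa\big\}.
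\end{equation}
The \emph{default ball} with inflation factor $C$ is
$B(\check\theta,C\hat r_\kappa)$.

The following is a second moment version of Propositions 1--3 in \cite{B}. The
argument with two intersecting balls appears already in \cite{GGV}.

\begin{proposition}
\label{prop}
Let $\theta_0\in\ell_2$, $s>0$ and
$\rho^2=\int\|\theta-\theta_0\|^2\,\PP(d\theta|X)$. Then
\begin{gather}
\label{prop_up}
\max\big\{\|\check\theta-\theta_0\|,\,\hat r_\kappa\big\}\le6\rho/\sqrt\kappa,\\
\label{prop_low}
\PP_{\theta_0}(\hat r_\kappa<s)\le
(1-\kappa)^{-1}\,\EE_{\theta_0}\PP\big(B(\check\theta,s)\big|X\big).
\end{gather}
\end{proposition}

\begin{proof}
By Markov's inequality, $B(\theta_0,\sqrt3\rho)$ has mass at least $2/3$. Hence
$\hat r^*\le\sqrt3\rho$, and this ball meets $B(\check\theta,\frac32\hat r^*)$.
Thus $\|\check\theta-\theta_0\|\le\frac52\sqrt3\rho\le5\rho$. Likewise,
$B(\theta_0,\rho/\sqrt\kappa)$ has mass at least $1-\kappa$, so
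$\hat r_\kappa\le5\rho+\rho/\sqrt\kappa$. This gives (\ref{prop_up}). If
$\hat r_\kappa<s$, then $\PP(B(\check\theta,s)|X)\ge1-\kappa$, and Markov's
inequality gives (\ref{prop_low}).
\end{proof}

\section{Mildly ill-posed sequence model}
\label{sec_model}

\subsection{The model}

Fix $p\ge0$. We observe
\begin{equation}
\label{model}
X_i=\theta_{0,i}+\sigma_i\xi_i,\qquad \sigma_i=\varepsilon i^p,\qquad
i\in\mathbb N=\{1,2,\ldots\},
\end{equation}
where $\theta_0\in\ell_2$ and the $\xi_i$ are independent $N(0,1)$. The
standardized signal and data are $\mu_i=\theta_{0,i}/\sigma_i$ and
$Y_i=X_i/\sigma_i=\mu_i+\xi_i$. Put $q=2p+1$ and
$\Sigma(n)=\sum_{i\le n}\sigma_i^2$. Comparing the sum with an integral and with
its last term, we get
\begin{equation}
\label{Sigma}
\varepsilon^2n^q/q\le\Sigma(n)\le n\sigma_n^2=\varepsilon^2n^q .
\end{equation}
Empty sums are zero and $a\vee b=\max\{a,b\}$. The sign $\lesssim$ denotes
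inequality up to a factor that depends only on $p$ and on the parameters
$K,\alpha$ introduced next.

\subsection{The empirical Bayes posterior}

Let $K,\alpha>0$. Draw a truncation level $I\in\mathbb N$ with probability
proportional to $e^{-\alpha I}$. Given $I$, let $\theta_1,\ldots,\theta_I$ be
independent normal with variances $K\sigma_i^2$, and let the other coordinates
be zero. Estimating the prior means by marginal maximum likelihood, that is by
the $X_i$, leads to the DDM of \cite{B}:
\begin{equation}
\label{ddm}
\PP(\cdot|X)=\sum_I\pi_I\PP_I(\cdot|X),\qquad
\PP_I(\cdot|X)=\bigotimes_{i\le I}N(X_i,L\sigma_i^2)\otimes
\bigotimes_{i>I}\delta_0 ,
\end{equation}
with $L=K/(K+1)<1$. Including coordinate $i$ multiplies the prior weight by
$e^{-\alpha}$ and the maximized marginal likelihood by
$(K+1)^{-1/2}e^{Y_i^2/2}$. Therefore
\begin{equation}
\label{weights}
\pi_I=\frac{w_I}{\sum_Jw_J},\qquad
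w_I=\exp\Big\{\frac12\sum_{i\le I}(Y_i^2-A)\Big\},
\end{equation}
where $A=2\alpha+\log(K+1)$ is the \emph{penalty constant}.

The main theorem of \cite{B} assumes $K\ge1.87$ and
$\alpha<\frac14-\frac12\log\frac{K+1}2$. These conditions imply
\begin{equation}
\label{range}
1<\log2.87<A<\tfrac12+\log2<2 .
\end{equation}
We shall only need $1<A<2$.

\begin{remark}
In the display defining the prior in the arXiv version of \cite{B}, the
variance is printed as $K\varepsilon^2$. The proofs and the supplement of that
paper use $K\sigma_i^2$, that is, the weights (\ref{weights}). The two
expressions agree when $p=0$.
\end{remark}

\subsection{Upper bound: a pathwise oracle inequality}

The \emph{oracle rate} $r(\theta_0)$ is defined by
\begin{equation}
\label{oracle}
r^2(\theta_0)=\min_{I\in\mathbb N}\Big\{\Sigma(I)+\sum_{i>I}\theta_{0,i}^2\Big\}.
\end{equation}
For $A>1$, let $\eta=\min\{(A-1)/4,\,1/2\}$ and
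\begin{equation}
\label{T}
S_n=\sum_{i\le n}\xi_i^2,\qquad
T=\sup_{n\ge0}\big\{(1+2\eta)S_n-(1+3\eta)n\big\}.
\end{equation}
By the strong law of large numbers, $0\le T<\infty$ almost surely. The law of
$T$ depends neither on $\theta_0$ nor on $\varepsilon$.

\begin{theorem}[Pathwise upper bound]
\label{th_up}
Let $A>1$. There is a constant $C_1=C_1(K,\alpha,p)$ such that, for all
$\varepsilon>0$, all $\theta_0\in\ell_2$ and every noise sequence with
$T<\infty$, we have $\sum_Iw_I<\infty$ and
\[
\int\|\theta-\theta_0\|^2\,\PP(d\theta|X)\le C_1(1+T)^q\,r^2(\theta_0).
\]
\end{theorem}

\subsection{Lower bound and EBR}

The \emph{surrogate oracle} $\bar I_o=\bar I_o(\theta_0)$ is a minimizer of
$I+\sum_{i>I}\mu_i^2$ over $I\in\mathbb N$, with ties broken by any fixed rule.
For $\tau>0$, the EBR class is
\[
\Theta_{eb}(\tau)=\Big\{\theta_0\in\ell_2:\
\sum_{i>\bar I_o}\theta_{0,i}^2\le\tau\Sigma(\bar I_o)\Big\}.
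\]
Taking $I=\bar I_o$ in (\ref{oracle}) shows that
\begin{equation}
\label{ebr}
r^2(\theta_0)\le(1+\tau)\Sigma(\bar I_o),\qquad\theta_0\in\Theta_{eb}(\tau).
\end{equation}

\begin{theorem}[Small ball bound]
\label{th_low}
Let $1<A<2$. There is a constant $C_2=C_2(K,\alpha,p)$ such that, for all
$\varepsilon,\delta>0$, all $\theta_0\in\ell_2$ and every measurable center
$\hat\theta=\hat\theta(X)$,
\[
\EE_{\theta_0}\PP\big(\|\theta-\hat\theta\|\le\delta\,\Sigma^{1/2}(\bar I_o)\,
\big|X\big)\le C_2\delta .
\]
\end{theorem}

The corresponding bound in Theorem~3 of \cite{B} has an additional factor
$[\log(1/\delta)]^{p+1/2}$.

\subsection{The main result: coverage and size}

In view of (\ref{range}), the next statement contains Theorem~4 of \cite{B}.

\begin{theorem}[Coverage and size of the default ball]
\label{th_main}
Let $p\ge0$, $\kappa\in(0,1)$ and $K,\alpha>0$ be fixed, with $1<A<2$. Let
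$\check\theta$ and $\hat r_\kappa$ be the default center and radius of the DDM
(\ref{ddm}). For all $\tau>0$ and $\alpha_1,\alpha_2\in(0,1)$ there are
constants $C_0=C_0(\alpha_1,\tau)$ and $c_0=c_0(\alpha_2)$ such that, for all
$\varepsilon>0$, $C\ge C_0$ and $c\ge c_0$,
\[
\sup_{\theta_0\in\Theta_{eb}(\tau)}
\PP_{\theta_0}\big(\theta_0\notin B(\check\theta,C\hat r_\kappa)\big)\le\alpha_1,
\qquad
\sup_{\theta_0\in\ell_2}
\PP_{\theta_0}\big(\hat r_\kappa\ge c\,r(\theta_0)\big)\le\alpha_2 .
\]
\end{theorem}

\begin{proof}
Put $W=6\sqrt{C_1(1+T)^q/\kappa}$. By (\ref{prop_up}) and Theorem~\ref{th_up},
\[
\max\big\{\|\check\theta-\theta_0\|,\,\hat r_\kappa\big\}\le W r(\theta_0).
\]
For $u\in(0,1)$, choose $z(u)$ such that $W\ge z(u)$ has probability at most
$u$. This choice does not involve $\theta_0$ or $\varepsilon$. The size relation
follows with $c_0=z(\alpha_2)$.

Now let $\theta_0\in\Theta_{eb}(\tau)$, $z=z(\alpha_1/2)$ and
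$\delta=(1-\kappa)\alpha_1/(2C_2)$. By (\ref{prop_low}) and
Theorem~\ref{th_low}, the event $\hat r_\kappa<\delta\Sigma^{1/2}(\bar I_o)$ has
probability at most $\alpha_1/2$, and so does the event $W\ge z$. Outside these
two events, (\ref{ebr}) gives
\[
\|\check\theta-\theta_0\|\le z\sqrt{1+\tau}\,\Sigma^{1/2}(\bar I_o)
\le z\delta^{-1}\sqrt{1+\tau}\;\hat r_\kappa .
\]
The coverage relation follows with $C_0=z\delta^{-1}\sqrt{1+\tau}$.
\end{proof}

\subsection{Concluding remarks}

These remarks are not used in the proofs of Theorems
\ref{th_up}--\ref{th_main}.

\paragraph{Contraction and estimation}
The increments of the random walk in (\ref{T}) have mean $-\eta$. So, at some
small $t>0$, their moment generating function takes a value $\lambda<1$, and
$\EE e^{tT}\le\sum_{n\ge0}\lambda^n<\infty$. Taking expectations in
Theorem~\ref{th_up} gives, for every $A>1$,
\[
\EE_{\theta_0}\int\|\theta-\theta_0\|^2\,\PP(d\theta|X)\lesssim r^2(\theta_0).
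\]
Theorems 1 and 2 of \cite{B}, on the contraction rate and on the risk of the
posterior mean, follow by the inequalities of Markov and Jensen.

\paragraph{The most probable level}
The proofs use only that $(\pi_I)$ is a probability vector with
$\pi_I\le w_I/w_J$ for all $I,J$. The point mass at a maximizer $\hat I$ of
$w_I$ has this property too. Hence all three theorems also hold for
$\PP_{\hat I}(\cdot|X)$, the second DDM considered in \cite{B}.

\paragraph{Range of the penalty constant}
If $A\le1$ and $\theta_0=0$, then $\log w_I$ is a nondegenerate random walk with
nonnegative drift. Thus $\sum_Iw_I=\infty$ almost surely and the DDM is not
defined.

If $A>2$, coverage fails. Fix $\varepsilon$, put $b=A/2\in(1,A-1)$, and take
$\mu_i^2=b$ for $i\le n$ and $\mu_i=0$ for $i>n$. Then $\bar I_o=n$, so
$\theta_0\in\Theta_{eb}(\tau)$ for every $\tau$. Since $1+b<A$, formula
(\ref{laplace}) below with $t=-h$ and a small $h>0$ gives
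$\EE_{\theta_0}e^{h(Y_i^2-A)/2}\le\lambda$ for some $\lambda<1$ and all $i,n$.
Hence $\EE_{\theta_0}\pi_I\le\EE_{\theta_0}(w_I/w_1)^h\le\lambda^{I-1}$, and by
the Cauchy--Schwarz inequality
\[
\EE_{\theta_0}\int\|\theta\|^2\,\PP(d\theta|X)
=\sum_I\sum_{i\le I}\sigma_i^2\,\EE_{\theta_0}\big[\pi_I(L+Y_i^2)\big]
\lesssim\sum_I\Sigma(I)\lambda^{I/2}<\infty ,
\]
uniformly in $n$. By (\ref{prop_up}), applied at the point $0$, the variable
$\|\check\theta\|+C\hat r_\kappa$ is bounded in probability, whereas
$\|\theta_0\|\to\infty$ as $n\to\infty$. So the coverage tends to zero for every
$C$. We make no claim about $A=2$.

\section{Proofs of Theorems \ref{th_up} and \ref{th_low}}
\label{sec_proofs}

\subsection{Proof of Theorem \ref{th_up}}

\paragraph{Step 1: the standardized loss}
Write $r=r(\theta_0)$ and let $m$ be the largest integer with
$\Sigma(m)\le r^2$. Any minimizer in (\ref{oracle}) is at most $m$. Hence
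$m\ge1$ and
$\sum_{i>m}\theta_{0,i}^2\le r^2<\Sigma(m+1)\le2m\sigma_{m+1}^2$. Together with
(\ref{Sigma}), this gives
\begin{equation}
\label{m}
\sum_{i>m}\theta_{0,i}^2\le r^2,\qquad
\sum_{i>m}\mu_i^2\le2m,\qquad
\varepsilon^2m^q\le qr^2 .
\end{equation}
Define the standardized loss of level $I$ by
\[
U_I=I+S_I+\sum_{I<i\le m}\mu_i^2 .
\]
Since $L\le1$, the $\sigma_i$ are nondecreasing and $I\le U_I$,
\begin{align}
\int\|\theta-\theta_0\|^2\,\PP_I(d\theta|X)
&=\sum_{i\le I}\sigma_i^2(L+\xi_i^2)+\sum_{i>I}\theta_{0,i}^2\notag\\
\label{loss}
&\le\sigma_{I\vee m}^2U_I+r^2\le\varepsilon^2(U_I\vee m)^q+r^2 .
\end{align}

\paragraph{Step 2: one bound for all the weights}
As $Y_i=\mu_i+\xi_i$ and $\eta\le1/2$, we have
\[
\eta\mu_i^2-\xi_i^2\le Y_i^2\le(1+\eta)\xi_i^2+(1+1/\eta)\mu_i^2 .
\]
With (\ref{m}), this yields for every $I\in\mathbb N$
\begin{align*}
2\log\frac{w_I}{w_m}
&=A(m-I)+\sum_{m<i\le I}Y_i^2-\sum_{I<i\le m}Y_i^2\\
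&\le(1+\eta)S_{I+m}-AI-\eta\sum_{I<i\le m}\mu_i^2+(A+2+2/\eta)m\\
&\le(1+2\eta)S_{I+m}-(A-\eta)I-\eta U_I+(A+2+2/\eta)m .
\end{align*}
Since $1+3\eta\le A-\eta$, definition (\ref{T}) gives
$(1+2\eta)S_{I+m}\le T+(A-\eta)(I+m)$. Therefore
\begin{equation}
\label{key}
\frac{w_I}{w_m}\le e^{(V-\eta U_I)/2},\qquad\text{where}\quad
V=T+(2A+2+2/\eta)m .
\end{equation}
In particular $\sum_Iw_I<\infty$, because $U_I\ge I$.

\paragraph{Step 3: summation}
Note that $m\le2V/\eta\lesssim(1+T)m$. If $U_I>2V/\eta$, then
$\pi_I\le w_I/w_m\le e^{-\eta U_I/4}$ by (\ref{key}). Hence
\[
\sum_I\pi_I(U_I\vee m)^q\le(2V/\eta)^q+\sum_IU_I^qe^{-\eta U_I/4}
\lesssim(1+T)^qm^q ,
\]
where we used $U_I^qe^{-\eta U_I/4}\lesssim U_I^{-2}\le I^{-2}$. Now average
(\ref{loss}) with the weights $\pi_I$ and use $\varepsilon^2m^q\le qr^2$. \qed

\subsection{Proof of Theorem \ref{th_low}}

For $G\sim N(u,v)$ and $tv>-1$, completing the square gives
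\begin{equation}
\label{laplace}
\EE e^{-tG^2/2}=(1+tv)^{-1/2}\exp\Big\{-\frac{tu^2}{2(1+tv)}\Big\}.
\end{equation}
We apply this once to the posterior and once to the data.

\paragraph{Step 1: small balls at a fixed level}
Let $s>0$. The indicator of $\|\theta-\hat\theta\|\le s$ is at most
$\sqrt e\,\prod_{i\le I}\exp\{-(\theta_i-\hat\theta_i)^2/(2s^2)\}$. By
(\ref{laplace}) with $t=s^{-2}$, and since $\prod_i(1+a_i)\ge\sum_ia_i$ for
$a_i\ge0$,
\begin{equation}
\label{small}
\PP_I\big(\|\theta-\hat\theta\|\le s\big|X\big)
\le\sqrt e\,\prod_{i\le I}\Big(1+\frac{L\sigma_i^2}{s^2}\Big)^{-1/2}
\le s\sqrt{\frac{e}{L\Sigma(I)}} .
\end{equation}

\paragraph{Step 2: levels below the surrogate oracle}
This is the computation behind Lemma~1 of \cite{B}, with a small exponent $h$ in
place of $1$. Since $A<2$, we can fix $h\in(0,1]$ such that
\[
2\gamma:=\log(1+h)+\frac h{1+h}-Ah=(2-A)h+O(h^2)
\]
is positive. Write $J=\bar I_o$ and let $1\le k<J$. The minimizing property of
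$J$ gives $\sum_{J-k<i\le J}\mu_i^2\ge k$. Also,
$\pi_{J-k}\le\pi_{J-k}^h\le(w_{J-k}/w_J)^h$. By (\ref{laplace}) with $t=h$,
\begin{equation}
\label{geom}
\EE_{\theta_0}\pi_{J-k}\le
\prod_{J-k<i\le J}\frac{e^{Ah/2}}{\sqrt{1+h}}
\exp\Big\{-\frac{h\mu_i^2}{2(1+h)}\Big\}\le e^{-\gamma k}.
\end{equation}

\paragraph{Step 3: summation}
Take $s=\delta\Sigma^{1/2}(J)$ in (\ref{small}). By (\ref{Sigma}),
$\Sigma(J)/\Sigma(I)\le q(J/I)^q$. The ratio $J/I$ is at most $1$ for $I\ge J$,
and at most $1+k$ for $I=J-k\ge1$. Hence, by (\ref{geom}),
\begin{align*}
\EE_{\theta_0}\PP\big(\|\theta-\hat\theta\|\le s\big|X\big)
&\le\delta\sqrt{eq/L}\,\sum_I(J/I)^{q/2}\,\EE_{\theta_0}\pi_I\\
&\le\delta\sqrt{eq/L}\,\Big(1+\sum_{k\ge1}(1+k)^{q/2}e^{-\gamma k}\Big).
\end{align*}
The series converges and depends only on $A$ and $p$. \qed

\end{document}
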